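\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Hb{{\mathbb H}}
\def\Wc{{\mathcal W}}
\def\ebf{\mathbf{e}}
\def\eps{\varepsilon}
\def\Pr{{\mathbb P}}
\DeclareMathOperator{\E}{{\mathbb E}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Inhomogeneous first-passage percolation\\ without large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the shape theorem of Ahlberg, Damron and Sidoravicius for first-passage percolation on $\Z^2$ with one weight distribution on each side of the vertical axis. We recover radial convergence, the shape theorem and the description of the limiting shape, each under its original moment assumption. The large deviation estimates for passage times on which the original proof rests are replaced by the ergodic theorem and the Hsu--Robbins law for i.i.d.\ sums.
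\end{abstract}

\section{Introduction}

In first-passage percolation the edges of a lattice carry nonnegative random weights, and the distance between two sites is the least total weight of a path joining them. For i.i.d.\ weights, large balls in this distance are close to a deterministic convex set. This is the Shape Theorem of Richardson~\cite{R}, Cox and Durrett~\cite{CD} and Kesten~\cite{Kes}; see~\cite{ADH} for a survey. Ahlberg, Damron and Sidoravicius~\cite{ADS} proved a shape theorem for the model on $\Z^2$ in which the weights have distribution $F_-$ to the left of the vertical axis and $F_+$ to the right. The purpose of this paper is to give a simpler proof of their result.

To reach a distant point $tx$, it is asymptotically optimal to follow the axis up to a point $ta\ebf_2$ and then to cross one half-plane in a straight line. The difficulty is that both ends of the second leg move with $t$, so the Subadditive Ergodic Theorem gives no almost sure information about it. In~\cite{ADS} this is overcome with two large deviation estimates. One is an exponential bound for the lower tail of passage times~\cite{GK,A1}. The other is a bound for the upper tail of half-plane passage times under low moments, which comes from a regeneration argument in cylinders~\cite{A1,A2}.

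We use neither estimate. By the ergodic theorem, the second leg behaves typically for a set of times $t$ of positive density. Every large time is then relatively close to a good one. Changing $t$ slides the two ends along two fixed rays, where the ordinary law of large numbers controls the cost. This argument, Lemma~\ref{lma: moving}, needs only a first moment. It gives the upper bound, the lower bound and the extension to irrational directions. For simultaneous convergence we travel along the boundary of a square and apply the Hsu--Robbins theorem. The homogeneous shape theorem is not assumed, and is the special case $F_-=F_+$.

Several ingredients are borrowed. The coupling of the environments, the formula for the limit, and the splitting of a path at its last visit to the axis are from~\cite{ADS}. The use of four disjoint paths goes back to~\cite{CD}, and Claim~\ref{claim: ray} is a variant of~\cite[Proposition~8]{A2}. Moving a base point by means of the ergodic theorem is a standard device in stochastic homogenization (see~\cite[Section~4]{AS} and~\cite[Lemma~4.3]{S}), and a similar density argument appears in the proof of the homogeneous shape theorem in~\cite{ADH}. There it is combined with a continuity estimate valid in all directions at once, which fails under a first moment assumption. Our observation is that continuity along two rays is enough, and that this settles the inhomogeneous problem. The further results of~\cite{ADS}, on comparison of vertical time constants and on random defects, are not treated here.

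\subsection{Convergence towards an asymptotic shape}

Let $F_-$ and $F_+$ be distribution functions on $[0,\infty)$. The nearest-neighbour edges of $\Z^2$ receive independent weights $\tau_e$. The distribution is $F_-$ if some endpoint of $e$ has negative first coordinate, and $F_+$ if not. For $u,v\in\Z^2$, the passage time $T(u,v)$ is the infimum of $\sum_{e\in\Gamma}\tau_e$ over paths $\Gamma$ from $u$ to $v$. For $x,y\in\R^2$ we put $T(x,y):=T(\lfloor x\rfloor,\lfloor y\rfloor)$, with integer parts taken coordinatewise, and we extend all other passage times in the same way. Let $Y_\pm$ be the minimum of four independent variables with distribution $F_\pm$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $\ell^1$-norm, and $\ebf_1,\ebf_2$ for the coordinate vectors.

The three theorems below are Theorems~1.1, 1.2 and~1.4 in the arXiv version of~\cite{ADS}.

\begin{thm}\label{thm: radial}
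Suppose that $Y_-$ and $Y_+$ have finite means. Then there is a function $\bar\mu:\R^2\to[0,\infty)$ such that, for every $x\in\R^2$, the ratio $T(0,nx)/n$ tends to $\bar\mu(x)$ almost surely and in $L^1$.
\end{thm}

Set $\Wc_t:=\{x\in\R^2:T(0,x)\le t\}$ and $\overline\Wc:=\{x\in\R^2:\bar\mu(x)\le1\}$, and let $p_c=1/2$ be the bond percolation threshold of $\Z^2$.

\begin{thm}\label{thm: shape}
Suppose that $Y_-$ and $Y_+$ have finite second moments. Then, almost surely,
\begin{equation}\label{eq: shape}
T(0,z)=\bar\mu(z)+o(|z|)\quad\text{as }|z|\to\infty,\ z\in\Z^2\ .
\end{equation}
If also $F_-(0)<p_c$ and $F_+(0)<p_c$, then $\overline\Wc$ is a compact convex set with non-empty interior, and almost surely, for each $\eps\in(0,1)$ and all large $t$,
\begin{equation}\label{eq: inclusion}
(1-\eps)\overline\Wc\subset\tfrac1t\Wc_t\subset(1+\eps)\overline\Wc\ .
\end{equation}
\end{thm}

\subsection{Properties of the asymptotic shape}

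Let $\mu_\pm$ be the time constant of the homogeneous model with distribution $F_\pm$. Put $\Hb_\pm:=\{x\in\R^2:\pm x_1\ge0\}$ and $\Wc_\pm:=\{x\in\Hb_\pm:\mu_\pm(x)\le1\}$.

\begin{thm}\label{thm: formula}
Suppose that $Y_-$ and $Y_+$ have finite means. Then
\begin{equation}\label{eq: formula}
\bar\mu(x)=\min_{a\in\R}\big[\bar\mu(a\ebf_2)+\mu_\pm(x-a\ebf_2)\big]\quad\text{for }x\in\Hb_\pm\ .
\end{equation}
The function $\bar\mu$ is subadditive and positively homogeneous. The set $\overline\Wc$ is the closed convex hull of $\Wc_-$, $\Wc_+$ and $J:=\{a\ebf_2:|a|\,\bar\mu(\ebf_2)\le1\}$.
\end{thm}

\section{Preliminaries}\label{sec: prelim}

We assume from now on that $\E Y_-$ and $\E Y_+$ are finite. Let $\{\xi_e\}$ be i.i.d.\ and uniform on $(0,1)$, let $F_\pm^{-1}(u):=\min\{s:F_\pm(s)\ge u\}$, and set
\[
\tau_e^\pm:=F_\pm^{-1}(\xi_e)\quad\text{and}\quad\tau_e^*:=\max\{\tau_e^-,\tau_e^+\}\ .
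\]
We take $\tau_e$ to be $\tau_e^-$ or $\tau_e^+$ according to the position of $e$. The i.i.d.\ weights $\tau^-,\tau^+,\tau^*$ define passage times $T_-,T_+,T_*$ \emph{on the whole lattice}. If $d$ is any of $T,T_-,T_+,T_*$, then $d\le T_*$, and the triangle inequality gives
\begin{equation}\label{eq: triangle}
|d(x,y)-d(x',y')|\,\le\,T_*(x,x')+T_*(y,y')\ .
\end{equation}

The sites $0$ and $\ebf_1$ are joined by four edge-disjoint paths of length at most $9$. These are the edge itself, the two detours of length $3$, and the path that turns at $(-1,0)$, $(-1,2)$, $(2,2)$ and $(2,0)$. Carry these paths to each edge $e$ by a lattice symmetry, and let $\sigma_e$ be the least of their four $\tau^*$-weights. The $\sigma_e$ are identically distributed, and
\[
\Pr(\sigma_e>9s)\,\le\,\big(9\,\Pr(\tau_e^*>s)\big)^4\,=\,9^4\max\big\{\Pr(Y_->s),\Pr(Y_+>s)\big\}\ .
\]
Hence $c:=\E\sigma_e$ is finite, and $\E\sigma_e^2$ is finite if $\E Y_-^2$ and $\E Y_+^2$ are. For a path $\gamma$ from $u$ to $v$ we have $T_*(u,v)\le\sigma(\gamma):=\sum_{e\in\gamma}\sigma_e$. In particular all passage times are integrable.

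We use the law of large numbers, and Birkhoff's theorem for the shift of $\{\xi_e\}$ by a non-zero lattice vector, which is ergodic. The only other results we quote are the following.
\begin{enumerate}[\quad(i)]
\item \emph{Kingman's theorem}~\cite{Kin}, in its usual form for passage times (see~\cite[Chapter~2]{ADH}). If $d$ is an integrable passage time for i.i.d.\ weights, then $d(0,nv)/n\to\mu(v)$ almost surely and in $L^1$ for each $v\in\Z^2$. The time constant $\mu$ is a seminorm on $\R^2$ with the symmetries of the lattice. Likewise, by invariance under vertical shifts, $T(0,\pm n\ebf_2)/n$ converges almost surely to a constant $\nu$.
\item \emph{Kesten's criterion}~\cite[Theorem~6.1]{Kes}. The time constant $\mu$ is a norm if the weights vanish with probability less than $p_c$.
\item \emph{The Hsu--Robbins theorem}~\cite{HR}. If $X_1,X_2,\ldots$ are i.i.d.\ with mean $c$ and finite variance, then $\sum_{\ell\ge1}\Pr\big(X_1+\dots+X_\ell>(c+1)\ell\big)<\infty$.
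\end{enumerate}
By symmetry, $\mu_\pm(x)\le\mu_\pm(\ebf_2)\|x\|\le c\|x\|$. In particular $\mu_\pm\equiv0$ if $\mu_\pm(\ebf_2)=0$. Items (ii) and (iii) are needed only for Theorem~\ref{thm: shape}.

Call a path \emph{monotone} if each coordinate is monotone along it.

\begin{lma}\label{lma: paths}
\begin{enumerate}[a)]
\item Let $x\in\R^2$. The sequence $T_*(0,nx)/n$ is uniformly integrable, and almost surely
\begin{equation}\label{eq: ray}
T_*(sx,tx)\,\le\,c\|x\|\,|t-s|+o(|s|+|t|)\quad\text{as }|s|+|t|\to\infty,\ s,t\in\R\ .
\end{equation}
\item Suppose that $\E Y_-^2$ and $\E Y_+^2$ are finite, and let $\delta>0$. If $\gamma_1,\gamma_2,\ldots$ are non-random monotone paths and $\gamma_n$ has at most $\lceil\delta n\rceil$ edges, then $\limsup_n\sigma(\gamma_n)/n\le(c+1)\delta$ almost surely.
\end{enumerate}
\end{lma}

\begin{proof}
The paths defining $\sigma_e$ stay within $\ell^1$-distance $4$ of $e$, and the $i$th and $j$th edges of a monotone path are at distance $|i-j|-1$ for $i\ne j$. So the variables $\sigma_e$ along a monotone path split, by index modulo $10$, into ten i.i.d.\ subsequences.

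For a), we may assume that $x\neq0$. The sites $\lfloor tx\rfloor$, $t\in\R$, lie in order on a monotone path through the origin. Let $S(t)$ be the sum of $\sigma_e$ over the edges of this path between $0$ and $\lfloor tx\rfloor$, taken with a minus sign if $t<0$. The law of large numbers, applied to each subsequence, gives $S(t)/t\to c\|x\|$ almost surely and in $L^1$ as $|t|\to\infty$. Both assertions now follow from $T_*(sx,tx)\le|S(t)-S(s)|$.

For b), let $\ell_n:=\lceil\delta n/10\rceil$ and let $X_1,X_2,\ldots$ be independent copies of $\sigma_e$. Each subsequence along $\gamma_n$ has at most $\ell_n$ terms, so
\[
\Pr\big(\sigma(\gamma_n)>10(c+1)\ell_n\big)\,\le\,10\,\Pr\big(X_1+\dots+X_{\ell_n}>(c+1)\ell_n\big)\ .
\]
Since $\ell_n$ takes each value a bounded number of times, the right side is summable by (iii). The Borel--Cantelli lemma completes the proof.
\end{proof}

By~\eqref{eq: ray}, we have $T_*(sx,tx)=o(t)$ when $t\to\infty$ and $s/t\to1$. Limits along a ray therefore extend from an arithmetic progression to all real $t$. In particular, almost surely, for all $v\in\Q^2$ and $a\in\R$,
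\begin{equation}\label{eq: kingman}
\frac{T_\pm(0,tv)}{t}\to\mu_\pm(v)\quad\text{and}\quad\frac{T(0,ta\ebf_2)}{t}\to\nu|a|\quad\text{as }t\to\infty\ .
\end{equation}

\section{Radial convergence -- Proof of Theorem~\ref{thm: radial}}\label{sec: radial}

All limits in this section are taken as $t\to\infty$ through the reals. The following lemma lets the starting point of a passage time move with $t$.

\begin{lma}\label{lma: moving}
Let $d\in\{T_-,T_+,T_*\}$ and $q\in\Q^2$, or let $d=T$ and $q\in\Q\ebf_2$. Let $x\in\R^2$, and let $I$ be a non-random interval. Then
\[
\dist\Big(\frac{d(0,t(x-q))}{t},I\Big)\to0\ \text{ a.s.}\quad\Longrightarrow\quad\dist\Big(\frac{d(tq,tx)}{t},I\Big)\to0\ \text{ a.s.}
\]
\end{lma}

\begin{proof}
Multiplying $q$, $x$ and $I$ by a positive integer, we may assume that $q\in\Z^2$. We may also assume that $q\ne0$. Given $\eps>0$, choose $N$ so that the event
\[
A:=\big\{\dist\big(d(0,n(x-q))/n,\,I\big)\le\eps\text{ for all integers }n\ge N\big\}
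\]
has positive probability. Let $n_1<n_2<\dots$ be the integers $n\ge N$ for which the translate of $A$ by $nq$ occurs. By Birkhoff's theorem $j/n_j\to\Pr(A)>0$ almost surely, and so $n_{j+1}/n_j\to1$.

The translate of $d(0,n(x-q))$ by $nq$ is $d(nq,nx)$. (For $d=T$ this is where we use that $q$ is vertical.) Thus $d(n_jq,n_jx)/n_j$ is within $\eps$ of $I$ for every $j$. For $t\in[n_j,n_{j+1}]$, the bounds~\eqref{eq: triangle} and~\eqref{eq: ray} give
\[
|d(tq,tx)-d(n_jq,n_jx)|\,\le\,T_*(n_jq,tq)+T_*(n_jx,tx)\,=\,o(t)\ .
\]
Since $t/n_j\to1$ and $d(n_jq,n_jx)=O(n_j)$, it follows that $\limsup\dist(d(tq,tx)/t,I)\le\eps$ almost surely.
\end{proof}

We write the proofs of the next three claims for $\Hb_+$. They use that $\tau_e=\tau_e^+$ whenever $e$ has an endpoint in the interior of $\Hb_+$. The corresponding statement holds for $\Hb_-$, so the proofs there are the same.

\begin{claim}\label{claim: ray}
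For $v\in\Q^2\cap\Hb_\pm$ we have $\limsup T(0,tv)/t\le\mu_\pm(v)$ almost surely.
\end{claim}

\begin{proof}
Let $v\ne0$ and $\eps>0$. By (i) there is an integer $L\ge1$ such that $w:=Lv\in\Z^2$ and $\E T_+(0,w)<L(\mu_+(v)+\eps)$. Let $X_R(z)$ be the least $\tau^+$-weight of a path from $z$ to $z+w$ inside $z+[-R,R]^2$. As the integer $R$ grows, $X_R(0)$ decreases to $T_+(0,w)$. For large $R$ it is at most $\sigma(\gamma)$, where $\gamma$ is a fixed path from $0$ to $w$, and so it is integrable. We may therefore fix $R$ with $\E X_R(0)<L(\mu_+(v)+\eps)$.

Let $h:=(R+1)\ebf_1$. The boxes $h+jw+[-R,R]^2$, $j\ge0$, lie in the interior of $\Hb_+$, so
\[
T(0,nw)\,\le\,T_*(0,h)+\sum_{j=0}^{n-1}X_R(h+jw)+T_*(h+nw,nw)\ .
\]
By Birkhoff's theorem the sum is $n\E X_R(0)+o(n)$. The last term is stationary and integrable, hence $o(n)$. This gives $\limsup T(0,tv)/t\le\mu_+(v)+\eps$ along $t=nL$, and then along all $t$ by~\eqref{eq: ray}.
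\end{proof}

We can now define the limit. For $x\in\R^2$ let
\begin{equation}\label{eq: N}
N_\pm(x):=\inf_{a\in\R}\big[\nu|a|+\mu_\pm(x-a\ebf_2)\big]\ .
\end{equation}
Claim~\ref{claim: ray} with $v=\ebf_2$ shows that $\nu\le\mu_\pm(\ebf_2)$, and therefore $N_-(a\ebf_2)=N_+(a\ebf_2)=\nu|a|$. So we may \emph{define} $\bar\mu$ to equal $N_\pm$ on $\Hb_\pm$. Each $N_\pm$ is an infimum of $c$-Lipschitz functions, and hence
\begin{equation}\label{eq: lipschitz}
|\bar\mu(x)-\bar\mu(y)|\,\le\,c\|x-y\|\quad\text{for all }x,y\in\R^2\ .
\end{equation}

\begin{claim}\label{claim: upper}
For $x\in\Q^2$ we have $\limsup T(0,tx)/t\le\bar\mu(x)$ almost surely.
\end{claim}

\begin{proof}
Let $x\in\Hb_+$ and $a\in\Q$. By Claim~\ref{claim: ray}, Lemma~\ref{lma: moving} applies with $d=T$, $q=a\ebf_2$ and $I=[0,\mu_+(x-a\ebf_2)]$. Together with~\eqref{eq: kingman} it yields
\[
T(0,tx)\,\le\,T(0,ta\ebf_2)+T(ta\ebf_2,tx)\,\le\,t\big[\nu|a|+\mu_+(x-a\ebf_2)\big]+o(t)\ .
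\]
Now take the infimum over $a\in\Q$.
\end{proof}

\begin{claim}\label{claim: lower}
For $x\in\Q^2$ we have $\liminf T(0,tx)/t\ge\bar\mu(x)$ almost surely.
\end{claim}

\begin{proof}
Let $x\in\Hb_+$. We may assume that $\mu_+(\ebf_2)>0$, since otherwise $\bar\mu(x)=0$. By~\eqref{eq: kingman} and Lemma~\ref{lma: moving}, with $d=T_+$ and $I$ a single point, almost surely
\begin{equation}\label{eq: second_leg}
\frac{T_+(ta\ebf_2,tx)}{t}\to\mu_+(x-a\ebf_2)\quad\text{for all }a\in\Q\ .
\end{equation}
Fix a configuration for which~\eqref{eq: kingman} and~\eqref{eq: second_leg} hold, and for which~\eqref{eq: ray} holds for both $x$ and $\ebf_2$.

Take a path from $0$ to $\lfloor tx\rfloor$ of $\tau$-weight at most $T(0,tx)+1$, and let $k_t\ebf_2$ be its last site on the vertical axis. From there on it uses only edges with $\tau_e=\tau_e^+$, so
\begin{equation}\label{eq: last_visit}
T(0,tx)+1\,\ge\,T(0,k_t\ebf_2)+T_+(k_t\ebf_2,tx)\ .
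\end{equation}
In particular $T_+(0,k_t\ebf_2)\le T_+(0,tx)+T(0,tx)+1=O(t)$. Since $\mu_+(\ebf_2)>0$, this forces $k_t=O(t)$.

Choose a sequence of times $t$ along which $T(0,tx)/t$ tends to its lower limit and $k_t/t$ converges, say to $b\in\R$. Along this sequence $T(0,k_t\ebf_2)/t\to\nu|b|$. Moreover, for $a\in\Q$,
\[
T_+(k_t\ebf_2,tx)\,\ge\,T_+(ta\ebf_2,tx)-T_*(ta\ebf_2,k_t\ebf_2)\,\ge\,t\big[\mu_+(x-a\ebf_2)-c|a-b|\big]-o(t)
\]
by~\eqref{eq: second_leg} and~\eqref{eq: ray}. Insert these two facts in~\eqref{eq: last_visit}, divide by $t$, pass to the limit, and then let $a\to b$. We obtain
\[
\liminf\frac{T(0,tx)}{t}\,\ge\,\nu|b|+\mu_+(x-b\ebf_2)\,\ge\,\bar\mu(x)\ .\qedhere
\]
\end{proof}

It remains to treat a general $x\in\R^2$. Let $q\in\Q^2$. By~\eqref{eq: ray}, Lemma~\ref{lma: moving} applies with $d=T_*$ and $I=[0,c\|x-q\|]$, so almost surely
\[
|T(0,tx)-T(0,tq)|\,\le\,T_*(tq,tx)\,\le\,c\|x-q\|\,t+o(t)\ .
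\]
Claims~\ref{claim: upper} and~\ref{claim: lower}, together with~\eqref{eq: lipschitz}, now give $\limsup|T(0,tx)/t-\bar\mu(x)|\le2c\|x-q\|$. Letting $q\to x$ proves almost sure convergence. Convergence in $L^1$ follows from $T\le T_*$ and the uniform integrability in Lemma~\ref{lma: paths}. This proves Theorem~\ref{thm: radial}.

\section{The time constant and the limiting shape}\label{sec: constant}

\begin{proof}[\bf Proof of Theorem~\ref{thm: formula}]
Since $\bar\mu(a\ebf_2)=\nu|a|$, formula~\eqref{eq: formula} is the definition of $\bar\mu$, once we know that the infimum in~\eqref{eq: N} is attained. If $\mu_\pm\equiv0$, it is attained at $a=0$. Otherwise the bracket is continuous in $a$ and tends to infinity with $|a|$.

It is immediate from~\eqref{eq: N} that $N_\pm$ is a seminorm and is even in $x_1$. It is therefore non-decreasing in $|x_1|$. As $N_-$ and $N_+$ agree on the vertical axis, we get
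\[
\bar\mu(x)=\max\big\{N_-(x_1^-,x_2),\,N_+(x_1^+,x_2)\big\}\ ,\quad\text{where }x_1^\pm:=\max\{\pm x_1,0\}\ .
\]
Both functions in the maximum are positively homogeneous. They are also subadditive, because $(x_1+y_1)^\pm\le x_1^\pm+y_1^\pm$. Hence $\bar\mu$ has these two properties.

It follows that $\overline\Wc$ is closed and convex. It contains $J$, and it contains $\Wc_\pm$ because $N_\pm\le\mu_\pm$. Conversely, let $x\in\Hb_\pm$ with $\bar\mu(x)<1$. There are $a\in\R$ and $\lambda\in(0,1)$ such that $\nu|a|<\lambda$ and $\mu_\pm(x-a\ebf_2)<1-\lambda$. Then
\[
x\,=\,\lambda\,\frac{a\ebf_2}{\lambda}+(1-\lambda)\,\frac{x-a\ebf_2}{1-\lambda}
\]
lies on a segment from $J$ to $\Wc_\pm$. By homogeneity, such points $x$ are dense in $\overline\Wc$.
\end{proof}

\begin{prop}\label{prop: compact}
The convex set $\overline\Wc$ has non-empty interior. If $F_-(0)<p_c$ and $F_+(0)<p_c$, then $\bar\mu$ is bounded below by a norm, and $\overline\Wc$ is compact.
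\end{prop}

\begin{proof}
The first statement follows from $\bar\mu(x)\le c\|x\|$. For the second, note that the i.i.d.\ weights $\min\{\tau_e^-,\tau_e^+\}$ vanish with probability $\max\{F_-(0),F_+(0)\}<p_c$. By (ii) their time constant $\mu_0$ is a norm. We have $\mu_0\le\mu_\pm$ and $\mu_0(\ebf_2)\le\nu$, so~\eqref{eq: N} and the triangle inequality give $\bar\mu\ge\mu_0$.
\end{proof}

\section{Simultaneous convergence -- Proof of Theorem~\ref{thm: shape}}\label{sec: simultaneous}

Assume now that $\E Y_-^2$ and $\E Y_+^2$ are finite.

\begin{proof}[\bf Proof of~(\ref{eq: shape})]
Fix an integer $m\ge1$, and let $Q$ consist of the $8m$ points of $\frac1m\Z^2$ on the boundary of $[-1,1]^2$. The sites $\lfloor nq\rfloor$, $q\in Q$, cut the boundary of $[-n,n]^2$ into $8m$ straight paths, each with at most $\lceil n/m\rceil$ edges. Let $M_n$ be the largest value of $\sigma(\gamma)$ among these paths. Part~b) of Lemma~\ref{lma: paths}, applied $8m$ times, gives $\limsup_nM_n/n\le(c+1)/m$ almost surely.

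A site $z$ with $\|z\|_\infty=n$ lies on one of these paths. So there is $q\in Q$ with $T_*(nq,z)\le M_n$ and $\|z-nq\|\le n/m+3$. By~\eqref{eq: triangle} and~\eqref{eq: lipschitz},
\[
|T(0,z)-\bar\mu(z)|\,\le\,M_n+\max_{q\in Q}|T(0,nq)-n\bar\mu(q)|+c\Big(\frac nm+3\Big)\ .
\]
The middle term is almost surely $o(n)$ by Theorem~\ref{thm: radial}. Therefore
\[
\limsup_{|z|\to\infty}\frac{|T(0,z)-\bar\mu(z)|}{\|z\|_\infty}\,\le\,\frac{2c+1}{m}\quad\text{almost surely}\ ,
\]
and $m$ was arbitrary.
\end{proof}

Suppose finally that $F_-(0)<p_c$ and $F_+(0)<p_c$. The stated properties of $\overline\Wc$ are in Proposition~\ref{prop: compact}. By~\eqref{eq: lipschitz}, the estimate~\eqref{eq: shape} extends from $\Z^2$ to $\R^2$. Since $\bar\mu$ dominates a norm, it follows that almost surely, for each $\eps\in(0,1)$, there is $K<\infty$ such that
\[
(1-\tfrac\eps2)\,\bar\mu(x)-K\,\le\,T(0,x)\,\le\,(1+\tfrac\eps2)\,\bar\mu(x)+K\quad\text{for all }x\in\R^2\ .
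\]
We have $(1+\frac\eps2)(1-\eps)<1<(1-\frac\eps2)(1+\eps)$. So for all large $t$, the inequality $\bar\mu(x)\le(1-\eps)t$ implies $T(0,x)\le t$, which in turn implies $\bar\mu(x)\le(1+\eps)t$. This is~\eqref{eq: inclusion}, and the proof of Theorem~\ref{thm: shape} is complete.

\begin{remark}
As in~\cite{ADS}, the edges of the vertical axis may be given a third distribution $F_0$ that satisfies the same moment condition as $F_\pm$. This includes the case of a columnar defect. Once $F_0^{-1}(\xi_e)$ is added to the maximum defining $\tau_e^*$, the proofs of Theorems~\ref{thm: radial} and~\ref{thm: formula} and of~\eqref{eq: shape} are unchanged.
\end{remark}

\end{document}
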